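\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hb}{\overline{\mathbb H}}
\newcommand{\Sb}{\overline{\Sigma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mun}{\hat\mu_{A_N}}

\title{A Short Proof of the Limit Theorem for the Spectrum of Heavy Tailed Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a random symmetric matrix whose entries are i.i.d.\ on and above the diagonal, with a regularly varying tail of index $-\alpha$, $0<\alpha<2$. Ben Arous and Guionnet proved that its rescaled eigenvalues have a limiting distribution $\mu_\alpha$. We give a short proof of this theorem, including almost sure convergence and the equation that determines $\mu_\alpha$. The matrix is neither truncated nor centered, and we use no stable limit theorem, no limiting operator and no moment computation. One elementary estimate on a single row yields a scalar equation, and the Schwarz lemma shows that this equation has only one solution. The same use of the Schwarz lemma shows that the density of $\mu_\alpha$ is smooth on the whole line and analytic away from the origin.
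\end{abstract}

\section{Introduction}

This paper is about the eigenvalue distribution of symmetric random matrices with entries of infinite variance. Take i.i.d.\ real random variables $(x_{ij})_{1\le i\le j}$, put $x_{ji}=x_{ij}$, and let $X_N=(x_{ij})_{i,j\le N}$. When the variance is finite, the spectrum of $X_N/\sqrt N$ follows Wigner's semicircle law \cite{W}. We suppose instead that, for some $\alpha\in(0,2)$ and some slowly varying function $L$,
\begin{equation}\label{tail}
\PP(|x_{11}|\ge u)=L(u)\,u^{-\alpha},\qquad u>0 .
\end{equation}
Set
\[
a_N=\inf\{u:\PP(|x_{11}|\ge u)\le 1/N\},\qquad A_N=a_N^{-1}X_N,\qquad
\mun=\frac1N\sum_{k=1}^N\delta_{\lambda_k},
\]
where $\lambda_1,\dots,\lambda_N$ are the eigenvalues of $A_N$. Our purpose is to give a simple proof of the following theorem.

\begin{theo}\label{main}
Assume \eqref{tail}. There is a probability measure $\mu_\alpha$ on $\R$, depending only on $\alpha$, such that
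\begin{enumerate}
\item $\E[\mun]$ converges weakly to $\mu_\alpha$;
\item almost surely, $\mun$ converges weakly to $\mu_\alpha$.
\end{enumerate}
\end{theo}

\begin{rmk}
Theorem \ref{main} contains the three assertions of the main theorem of Ben Arous and Guionnet \cite[Theorem 1.1]{BAG}, namely convergence in mean, in probability, and almost surely along sparse subsequences. Almost sure convergence of the whole sequence is due to Belinschi, Dembo and Guionnet \cite{BDG}. As in those papers, nothing is assumed about the signs of the entries.
\end{rmk}

The proof also identifies the limit. Throughout, powers are principal and
\[
\beta=\frac\alpha2,\qquad c=\Gamma(1-\beta),\qquad \HH=\{w\in\C:\Re w>0\}.
\]
The map $u\mapsto u^\beta$ sends $\HH$ conformally onto the convex sector $\Sigma=\{y\neq0:|\arg y|<\pi\beta/2\}$. For $p>0$, $w\in\HH$ and $y\in\C$, let
\begin{equation}\label{Phi}
\Phi_p(w,y)=\frac1{\Gamma(p)}\int_0^\infty t^{p-1}e^{-tw-ct^\beta y}\,dt .
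\end{equation}
We also use the entire functions
\[
g(Y)=\int_0^\infty t^{\beta-1}e^{-t-t^\beta Y}dt,\qquad
h(Y)=\int_0^\infty e^{-t-t^\beta Y}dt .
\]

\begin{theo}\label{char}
\begin{enumerate}
\item For each $w\in\HH$, the equation $y=\Phi_\beta(w,y)$ has exactly one solution $y(w)$ in $\Sb$. This solution lies in $\Sigma$, and
\[
\int\frac{d\mu_\alpha(x)}{w+ix}=\Phi_1(w,y(w)).
\]
\item There is exactly one analytic function $Y$ on $\C^+=\{\Im z>0\}$ which tends to zero at infinity and satisfies
$z^\alpha Y(z)=i^\alpha c\,\Gamma(\beta)^{-1}g(Y(z))$. Moreover
\[
\int\frac{d\mu_\alpha(x)}{z-x}=\frac{h(Y(z))}{z},\qquad z\in\C^+ .
\]
\end{enumerate}
\end{theo}

The second item is \cite[Theorem 1.4]{BAG}, with the signs and constants as restated in the introduction of \cite{BDG}. The first is the form stated in \cite[Section 2]{ALY}.

Here is the plan of the proof. Let $H=(w+iA_N)^{-1}$. In Section \ref{sec:conc} we check that averages over the diagonal of $H$ are concentrated. In Section \ref{sec:row} we compute the Laplace transform of a quadratic form in one row of $A_N$. By Schur's formula, these two facts make $\E H_{11}^\beta$ an approximate fixed point of $\Phi_\beta(w,\cdot)$ (Section \ref{sec:eq}). This function maps $\Sigma$ to itself, so it has at most one fixed point there. Section \ref{sec:proofs} concludes. Apart from basic analysis and linear algebra, we quote only Potter's bound, the bounded differences inequality, and the existence of positive stable laws. Each is stated where it is used.

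The limit $\mu_\alpha$ was predicted by Cizeau and Bouchaud \cite{CB}, and three kinds of proof are known. The resolvent proof of \cite{BAG,BDG} truncates the matrix at two levels, centers it, proves tightness, and uses a stable limit theorem for complex triangular arrays. It obtains uniqueness near $z=\infty$ and continues analytically. Bordenave, Caputo and Chafa\"i \cite{BCC} prove local convergence to an unbounded operator on the Poisson weighted infinite tree, and must show that this operator is essentially self-adjoint; see also \cite{J}. The moment method \cite{Z,BSSS} counts trees for a truncated matrix, solves a moment problem and then removes the truncation. It does not produce the equation of Theorem \ref{char}.

Our proof is a resolvent proof, and the closest works are those of Bordenave and Guionnet \cite{BG} and of Benaych-Georges, Guionnet and Male \cite{BGM}. We take from them the concentration argument of Section \ref{sec:conc} and the use of Laplace transforms to close the equation, which goes back to \cite{BAG}. In \cite{BG}, approximate equations involving $\Phi_\beta$ and $\Phi_1$ are derived, with rates, for symmetric and exactly stable entries. The off-diagonal terms in Schur's formula are treated there by decoupling and exact stability. In \cite{BAG,BGM} they are treated by a variance computation, which calls for truncated and centered entries. The variance computation in \cite{DHY}, for self-normalized vectors, assumes symmetry.

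We simplify this scheme at two points. First, Lemma \ref{row} removes the off-diagonal terms by the Cauchy--Schwarz inequality. It exploits no cancellation, so it applies to $A_N$ as it stands. It rests on the observation, also basic to \cite{BCC}, that a heavy tailed row is close in $\ell^2$ to a sparse vector. Second, Lemma \ref{unique} obtains uniqueness at each fixed $w$ from the Schwarz lemma, and its representation of $\Phi_p$ also shows that no mass escapes. Arguments of this type are familiar in free probability \cite{BB}, and positive stable variables are used to rewrite resolvent equations in \cite{BCC,BG}.

The Schwarz lemma still applies when the spectral parameter is real. This gives the next result, which is proved in Section \ref{sec:density} and is not needed for the two theorems above.

\begin{theo}\label{dens}
The measure $\mu_\alpha$ has an even, strictly positive density $\rho_\alpha$, which is $C^\infty$ on $\R$ and real analytic on $\R\setminus\{0\}$. As $|x|\to\infty$, $\rho_\alpha(x)\sim\frac\alpha2|x|^{-1-\alpha}$.
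\end{theo}

\begin{rmk}
Symmetry, the tail behavior, and smoothness outside a compact set of capacity zero are in \cite[Theorem 1.6]{BAG}. In \cite[Proposition 1.1]{BDG} the density is shown to be bounded, and analytic outside a finite set. Theorem \ref{dens} confirms the conjecture on the exceptional set made in \cite[Remark 1.7]{BAG}. We have not found this in the literature.
\end{rmk}

\section{Changing one row}\label{sec:conc}

In this section we show that averages over the diagonal of the resolvent are concentrated, and are insensitive to the removal of a row. Fix $w\in\HH$ and put $\eta=\Re w$. For a real symmetric matrix $A$ and a real vector $q$, the spectral theorem gives
\begin{equation}\label{basic}
\|(w+iA)^{-1}\|\le 1/\eta,\qquad \Re\big(q^T(w+iA)^{-1}q\big)\ge0 .
\end{equation}
Hence the diagonal entries of $(w+iA)^{-1}$ lie in the compact set $D=\{\zeta\in\Hb:|\zeta|\le1/\eta\}$. Write
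\[
A_N=\begin{pmatrix}x_{11}/a_N&v^T\\ v&B_N\end{pmatrix},\qquad
H=(w+iA_N)^{-1},\qquad R=(w+iB_N)^{-1},
\]
where $v$, $B_N$ and $R$ are indexed by $2,\dots,N$.

\begin{lem}\label{conc}
For every continuous $f:D\to\C$, almost surely,
\[
\frac1N\sum_{k=1}^Nf(H_{kk})-\E f(H_{11})\to0
\quad\text{and}\quad
\frac1N\sum_{k=2}^Nf(R_{kk})-\E f(H_{11})\to0 .
\]
\end{lem}

\begin{proof}
By linearity and uniform approximation, we may take $f$ real and $1$-Lipschitz. Put $F(A)=\frac1N\sum_kf\big(((w+iA)^{-1})_{kk}\big)$. Suppose that $A$ and $A'$ differ only in row $j$ and column $j$. By the resolvent identity and \eqref{basic}, $(w+iA)^{-1}-(w+iA')^{-1}$ has rank at most $2$ and norm at most $2/\eta$. The moduli of its diagonal entries sum to at most its trace norm, so
\begin{equation}\label{bd}
|F(A)-F(A')|\le\frac4{\eta N}.
\end{equation}
The bounded differences inequality \cite{McD} says the following. If a real function of $N$ independent random elements varies by at most $b$ when any one of them is changed, then it deviates from its mean by $\delta$ or more with probability at most $2e^{-2\delta^2/(Nb^2)}$. We apply it to $F(A_N)$, as a function of the vectors $(x_{ij})_{i\le j}$, $j=1,\dots,N$, and get the bound $2e^{-N\eta^2\delta^2/8}$. Since $\E F(A_N)=\E f(H_{11})$ by exchangeability, the Borel--Cantelli lemma gives the first limit. The second follows from \eqref{bd} with $A=A_N$ and $A'=0\oplus B_N$.
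\end{proof}

\section{The quadratic form of one row}\label{sec:row}

This section contains our only use of hypothesis \eqref{tail}. We begin with a single entry. Let $\xi=x_{11}^2/a_N^2$ and, for $r>0$ and $\lambda\in\Hb$,
\[
T_N(r)=N\,\PP(\xi\ge r),\qquad m_N(r)=N\,\E[\xi\wedge r],\qquad
\psi_N(\lambda)=N\,\E[1-e^{-\lambda\xi}].
\]

\begin{lem}\label{entry}
\begin{enumerate}
\item $T_N(r)\to r^{-\beta}$ for every $r>0$.
\item Uniformly in large $N$, $m_N(r)\to0$ as $r\to0$, and $m_N(r)/r\to0$ as $r\to\infty$.
\item $\psi_N(\lambda)\to c\lambda^\beta$ uniformly on compact subsets of $\Hb$.
\end{enumerate}
\end{lem}

\begin{proof}
The first item is immediate from \eqref{tail} and the definition of $a_N$. Potter's bound \cite[Theorem 1.5.6(ii)]{BGT} states that if $\ell$ is slowly varying, and bounded away from $0$ and $\infty$ on compact subsets of $[0,\infty)$, then for each $\delta>0$ there is $C$ with $\ell(rt)\le C(r^\delta+r^{-\delta})\ell(t)$ for all $r,t>0$. Take $\ell(t)=(1\vee t)^\beta\,\PP(x_{11}^2\ge t)$ at $t=a_N^2$, with $\delta<\beta\wedge(1-\beta)$. For large $N$ and all $r>0$, this gives
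\[
T_N(r)\le C'(r^{-\beta+\delta}+r^{-\beta-\delta}).
\]
As $m_N(r)=\int_0^rT_N$, the second item follows. For $\lambda\in\HH$, dominated convergence gives
\[
\psi_N(\lambda)=\lambda\int_0^\infty e^{-\lambda r}T_N(r)\,dr\longrightarrow
\lambda\int_0^\infty e^{-\lambda r}r^{-\beta}dr=c\lambda^\beta .
\]
If $\lambda,\lambda'\in\Hb$ are at distance $d$, then $|\psi_N(\lambda)-\psi_N(\lambda')|\le N\E[2\wedge d\xi]=d\,m_N(2/d)$. So the $\psi_N$ are equicontinuous on $\Hb$, and the third item follows.
\end{proof}

We turn to the row $v=(x_{1k}/a_N)_{2\le k\le N}$.

\begin{lem}\label{row}
Fix $K>0$. Let $M=(M_{kl})_{2\le k,l\le N}$ be a deterministic complex matrix with $\|M\|\le K$ and $\Re(q^TMq)\ge0$ for all real $q$. Then, uniformly in $M$,
\[
\E\, e^{-v^TMv}=\exp\Big(-\frac cN\sum_{k=2}^NM_{kk}^\beta\Big)+o(1).
\]
\end{lem}

\begin{proof}
Let $M^\circ$ be $M$ with its diagonal set to zero, so that $\|M^\circ\|\le2K$. Given $\eps>0$, let $I=\{k:v_k^2\ge\eps\}$, and write $v=v'+v''$ with $v'$ supported on $I$ and $v''$ off $I$. By Cauchy--Schwarz,
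\[
|v^TM^\circ v|\le\|v\|^2\,W+4K\|v\|\,\|v''\|,
\qquad\text{where } W^2=\sum_{k,l\in I,\ k\ne l}|M_{kl}|^2 .
\]
A given pair $k\neq l$ lies in $I$ with probability $T_N(\eps)^2/N^2$, and $\sum_{k,l}|M_{kl}|^2\le NK^2$. Thus $\E W^2\le K^2T_N(\eps)^2/N$. Also $\E\|v''\|^2\le m_N(\eps)$, and $\PP(\|v\|^2>r)\le\E[\|v\|^2\wedge r]/r\le m_N(r)/r$. Therefore
\[
\E\big[2\wedge|v^TM^\circ v|\big]\le\frac{2m_N(r)}r+\frac{rK\,T_N(\eps)}{\sqrt N}+4K\sqrt{r\,m_N(\eps)} .
\]
Let $N\to\infty$, then $\eps\to0$, then $r\to\infty$. By Lemma \ref{entry}, the left side tends to zero, uniformly in $M$.

Both $v^TMv$ and $\sum_kv_k^2M_{kk}$ lie in $\Hb$, where $|e^{-\zeta}-e^{-\zeta'}|\le2\wedge|\zeta-\zeta'|$. Hence, by independence of the $v_k$,
\[
\E\, e^{-v^TMv}=\E\, e^{-\sum_kv_k^2M_{kk}}+o(1)
=\prod_{k=2}^N\Big(1-\frac{\psi_N(M_{kk})}N\Big)+o(1).
\]
The $M_{kk}$ stay in a fixed compact subset of $\Hb$, so the third item of Lemma \ref{entry} concludes the proof.
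\end{proof}

\section{The fixed point equation}\label{sec:eq}

We now show that $y_N=\E H_{11}^\beta$ nearly solves $y=\Phi_\beta(w,y)$, and that this equation has at most one solution in $\Sb$. Note that $y_N\in\Sb$ by convexity, and that $|y_N|\le\eta^{-\beta}$. Both steps use the formula
\begin{equation}\label{gamma}
\zeta^{-p}=\frac1{\Gamma(p)}\int_0^\infty t^{p-1}e^{-t\zeta}\,dt,\qquad \zeta\in\HH,\ p>0 .
\end{equation}

\begin{prop}\label{approx}
For every $p>0$, $\E H_{11}^p=\Phi_p(w,y_N)+o(1)$.
\end{prop}

\begin{proof}
Schur's complement formula reads
\[
1/H_{11}=w+ix_{11}/a_N+v^TRv .
\]
By \eqref{basic}, this has real part at least $\eta$. Moreover $x_{11}/a_N\to0$, and $R$ is independent of $v$. Fix $t>0$. We apply Lemma \ref{row} to $M=tR$, conditionally on $R$, and then Lemma \ref{conc} to $f(\zeta)=\zeta^\beta$. By bounded convergence,
\[
\E\, e^{-t/H_{11}}
=e^{-tw}\,\E\exp\Big(-\frac{ct^\beta}N\sum_{k=2}^NR_{kk}^\beta\Big)+o(1)
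=e^{-tw-ct^\beta y_N}+o(1).
\]
Both $\E\, e^{-t/H_{11}}$ and $e^{-tw-ct^\beta y_N}$ have modulus at most $e^{-\eta t}$. We may therefore integrate against $t^{p-1}dt/\Gamma(p)$ by dominated convergence, and \eqref{gamma} gives the claim.
\end{proof}

Let $S>0$ be a positive $\beta$-stable random variable, normalized by $\E e^{-\lambda S}=e^{-c\lambda^\beta}$ for $\lambda\ge0$ \cite[XIII.6]{F}. Both sides are analytic on $\HH$ and continuous on $\Hb$, so the identity holds on $\Hb$.

\begin{lem}\label{unique}
For $u\in\Hb$ and $p>0$,
\begin{equation}\label{rep}
\Phi_p(w,u^\beta)=\E\,(w+uS)^{-p}.
\end{equation}
The function $\Phi_\beta(w,\cdot)$ maps $\Sb$ into $\Sigma$, and has at most one fixed point in $\Sb$.
\end{lem}

\begin{proof}
Take $\zeta=w+uS$ in \eqref{gamma} and average over $S$ to obtain \eqref{rep}. The variable $(w+uS)^{-\beta}$ has modulus at most $\eta^{-\beta}$ and lies in $\Sigma$, which is an intersection of two open half-planes. The same is then true of its mean. So every fixed point in $\Sb$ lies in $\Sigma$, and $\Phi_\beta(w,\cdot)$ is an analytic self-map of $\Sigma$. Being bounded, it is not the identity. As $\Sigma$ is conformally a disc, the Schwarz lemma excludes two fixed points.
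\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{char}}\label{sec:proofs}

It remains to pass to the limit.

\begin{proof}[Proof of Theorem \ref{main} and of the first item of Theorem \ref{char}]
Fix $w\in\HH$. By Proposition \ref{approx} with $p=\beta$, every limit point of the bounded sequence $(y_N)$ is a fixed point of $\Phi_\beta(w,\cdot)$ in $\Sb$. By Lemma \ref{unique}, $y_N$ converges to the unique such point $y(w)$, and $y(w)\in\Sigma$. Proposition \ref{approx} with $p=1$ then gives
\begin{equation}\label{conv}
\int\frac{d\E[\mun](x)}{w+ix}=\E H_{11}\longrightarrow s(w):=\Phi_1(w,y(w)).
\end{equation}
A finite measure $\nu$ is determined by the analytic function $w\mapsto\int(w+ix)^{-1}d\nu(x)$ on $\HH$, which is its Stieltjes transform up to a rotation. So $\E[\mun]$ has only one vague limit point $\mu_\alpha$, and the transform of $\mu_\alpha$ is $s$.

For real $w>0$, the number $u=y(w)^{1/\beta}$ lies in $\HH$ and satisfies $|u|\le1/w$. By \eqref{rep} and bounded convergence,
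\[
\mu_\alpha(\R)=\lim_{w\to+\infty}w\,s(w)=\lim_{w\to+\infty}\E\,\frac w{w+uS}=1 .
\]
Hence $\E[\mun]$ converges weakly to $\mu_\alpha$.

Finally, Lemma \ref{conc} with $f(\zeta)=\zeta$ and \eqref{conv} show that, almost surely, $\int(w+ix)^{-1}d\mun(x)\to s(w)$ for all rational $w>0$. On this event every vague limit point of $\mun$ equals the probability measure $\mu_\alpha$, so $\mun$ converges weakly to $\mu_\alpha$.
\end{proof}

\begin{proof}[Proof of the second item of Theorem \ref{char}]
This is a change of variables. The function $y(w)$ is analytic, as the pointwise limit of the locally uniformly bounded analytic functions $y_N(w)$. Taking moduli in $y=\Phi_\beta(w,y)$ gives $|y|\le1/(c\,\Gamma(1+\beta)\Re y)$. Since $\Re y\ge|y|\cos(\pi\beta/2)$ on $\Sigma$, it follows that
\begin{equation}\label{bounded}
\sup_{w\in\HH}|y(w)|<\infty .
\end{equation}
Next, for all $w\in\HH$ and $y\in\C$,
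\begin{equation}\label{scale}
\Phi_\beta(w,y)=\frac{g(cw^{-\beta}y)}{\Gamma(\beta)\,w^\beta},\qquad
\Phi_1(w,y)=\frac{h(cw^{-\beta}y)}w .
\end{equation}
Indeed, for $w>0$ this is a rescaling of $t$ in \eqref{Phi}, and both sides are analytic in $w$. Put $z=iw$ and $Y(z)=cw^{-\beta}y(w)$. By \eqref{bounded}, $Y$ tends to zero at infinity, and \eqref{scale} turns the two identities of the first item into those of the second. For uniqueness, note that $g$ is Lipschitz on the unit disc. So for large $|z|$ the equation for $Y(z)$ has at most one solution in that disc. Two analytic solutions tending to zero thus agree for large $|z|$, and hence on $\C^+$.
\end{proof}

\section{The density of the limit. Proof of Theorem \ref{dens}}\label{sec:density}

To study the density we let $w$ approach the imaginary axis. Because of the factor $e^{-ct^\beta y}$, the integral \eqref{Phi} and all its derivatives converge locally uniformly for $(w,y)\in\Hb\times\HH$. The main point is that $y(w)$ cannot reach the boundary of the sector.

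\begin{lem}\label{boundary}
The function $y$ extends continuously to $\Hb$, with values in $\Sigma$. At every $w_0\in i\R$, we have $y(w_0)=\Phi_\beta(w_0,y(w_0))$ and $\partial_y\Phi_\beta(w_0,y(w_0))\ne1$.
\end{lem}

\begin{proof}
Let $w_n\to w_0$ with $w_n\in\HH$, and write $y(w_n)=u_n^\beta$ with $u_n\in\HH$. By \eqref{bounded}, we may pass to a subsequence along which $u_n\to u_0\in\Hb$. We claim that $u_0\in\HH$. By \eqref{rep},
\begin{equation}\label{un}
u_n^\beta=\E\,(w_n+u_nS)^{-\beta}.
\end{equation}
The real part of the right side is at least $\cos(\pi\beta/2)\,\E(|w_n|+|u_n|S)^{-\beta}$, which is bounded away from zero. So $u_0\ne0$.

Suppose that $u_0=-ib$ with $b>0$. The real linear form $\Lambda(y)=\Im(e^{i\pi\beta/2}y)$ is nonnegative on $\Sb$ and vanishes at $u_0^\beta$. The event $\{bS>|w_0|\}$ has positive probability, because $\E S=\infty$. On this event, $(w_n+u_nS)^{-\beta}$ converges to a nonzero number of argument $\pi\beta/2$, at which $\Lambda$ is strictly positive. Applying $\Lambda$ to \eqref{un} and using Fatou's lemma, we get $\Lambda(u_0^\beta)>0$, a contradiction. The case $u_0=ib$ is symmetric, so the claim holds.

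Thus $y_0=u_0^\beta$ lies in $\Sigma$. By continuity, $\Phi_\beta(w_0,\cdot)$ fixes $y_0$ and maps $\Sigma$ into $\Sb$. It tends to zero as $y\to+\infty$, so it is neither constant nor the identity. By the open mapping theorem it is a self-map of $\Sigma$. By the Schwarz lemma, $y_0$ is its only fixed point in $\Sigma$, and its derivative at $y_0$ is not $1$. In particular $y_0$ does not depend on the sequence $(w_n)$, which gives the continuous extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dens}]
By Lemma \ref{boundary}, $s(w)=\Phi_1(w,y(w))$ is continuous on $\Hb$. Since $\frac1\pi\Re s(\eta-ix)$ is the Poisson integral of $\mu_\alpha$ at $x+i\eta$, the measure $\mu_\alpha$ has the density
\[
\rho_\alpha(x)=\frac1\pi\Re\,\Phi_1(-ix,y(-ix)).
\]
Lemma \ref{boundary} and the implicit function theorem show that $x\mapsto y(-ix)$, and hence $\rho_\alpha$, is $C^\infty$ on $\R$. Near $w=-ix\ne0$, formula \eqref{scale} extends $\Phi_\beta$ and $\Phi_1$ analytically. So $\rho_\alpha$ is real analytic on $\R\setminus\{0\}$.

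Uniqueness of the fixed point gives $y(\bar w)=\overline{y(w)}$, so $\rho_\alpha$ is even. With $u=y(-ix)^{1/\beta}\in\HH$, Fatou's lemma and \eqref{rep} give $\pi\rho_\alpha(x)\ge\E\,\Re(-ix+uS)^{-1}>0$.

Lastly, let $w=-ix$ with $x\to+\infty$, and put $Y=cw^{-\beta}y(w)$. Then $Y\to0$ by \eqref{bounded}. Since $g(0)=\Gamma(\beta)$ and $h'(0)=-\Gamma(1+\beta)$, formula \eqref{scale} yields $Y\sim cw^{-\alpha}$ and
\[
s(w)=\frac{h(Y)}w=\frac1w-c\,\Gamma(1+\beta)\,w^{-1-\alpha}+o(x^{-1-\alpha}).
\]
Now $\Re(1/w)=0$, $\Re(w^{-1-\alpha})=-\sin(\pi\beta)\,x^{-1-\alpha}$ and $c\,\Gamma(1+\beta)=\pi\beta/\sin(\pi\beta)$. Taking real parts gives $\rho_\alpha(x)\sim\beta x^{-1-\alpha}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALY}
{\sc Aggarwal, A., Lopatto, P., and Yau, H.-T.}
GOE statistics for L\'evy matrices.
{\em J. Eur. Math. Soc. 23} (2021). arXiv:1806.07363.

\bibitem{BB}
{\sc Belinschi, S., and Bercovici, H.}
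A new approach to subordination results in free probability.
{\em J. Anal. Math. 101} (2007), 357--365.

\bibitem{BDG}
{\sc Belinschi, S., Dembo, A., and Guionnet, A.}
Spectral measure of heavy tailed band and covariance random matrices.
{\em Comm. Math. Phys. 289} (2009), 1023--1055. arXiv:0811.1587.

\bibitem{BAG}
{\sc Ben Arous, G., and Guionnet, A.}
The spectrum of heavy tailed random matrices.
{\em Comm. Math. Phys. 278} (2008), 715--751. arXiv:0707.2159.

\bibitem{BGM}
{\sc Benaych-Georges, F., Guionnet, A., and Male, C.}
Central limit theorems for linear statistics of heavy tailed random matrices.
{\em Comm. Math. Phys. 329} (2014), 641--686. arXiv:1301.0448.

\bibitem{BGT}
{\sc Bingham, N.~H., Goldie, C.~M., and Teugels, J.~L.}
{\em Regular Variation}. Cambridge University Press, 1989.

\bibitem{BCC}
{\sc Bordenave, C., Caputo, P., and Chafa\"i, D.}
Spectrum of large random reversible Markov chains: heavy-tailed weights on the complete graph.
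{\em Ann. Probab. 39} (2011), 1544--1590. arXiv:0903.3528.

\bibitem{BG}
{\sc Bordenave, C., and Guionnet, A.}
Localization and delocalization of eigenvectors for heavy-tailed random matrices.
{\em Probab. Theory Related Fields 157} (2013), 885--953. arXiv:1201.1862.

\bibitem{BSSS}
{\sc Bose, A., Saha, K., Sen, A., and Sen, P.}
Random matrices with independent entries: beyond non-crossing partitions.
arXiv:2103.09443 (2021).

\bibitem{CB}
{\sc Cizeau, P., and Bouchaud, J.-P.}
Theory of L\'evy matrices.
{\em Phys. Rev. E 50} (1994), 1810--1822.

\bibitem{DHY}
{\sc Dong, Z., Heiny, J., and Yao, J.}
Quadratic form of heavy-tailed self-normalized random vector with applications in $\alpha$-heavy Mar\v{c}enko--Pastur law.
arXiv:2603.07132 (2026).

\bibitem{F}
{\sc Feller, W.}
{\em An Introduction to Probability Theory and Its Applications, Vol.~II}, second ed. Wiley, 1971.

\bibitem{J}
{\sc Jung, P.}
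L\'evy--Khintchine random matrices and the Poisson weighted infinite skeleton tree.
{\em Trans. Amer. Math. Soc. 370} (2018), 641--668.

\bibitem{McD}
{\sc McDiarmid, C.}
On the method of bounded differences.
In {\em Surveys in Combinatorics 1989}, Cambridge University Press, 148--188.

\bibitem{W}
{\sc Wigner, E.~P.}
On the distribution of the roots of certain symmetric matrices.
{\em Ann. of Math. 67} (1958), 325--327.

\bibitem{Z}
{\sc Zakharevich, I.}
A generalization of Wigner's law.
{\em Comm. Math. Phys. 268} (2006), 403--414.

\end{thebibliography}

\end{document}
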